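\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbf N}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Eu}{\mathrm{Euler}}
\newcommand{\Ht}{H^k_{\mathrm{tan}}}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\sD}{\mathscr D}
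\newcommand{\sH}{\mathscr H}
\newcommand{\sP}{\mathscr P}
\newcommand{\bP}{\mathbb P}
\DeclareMathOperator{\curl}{curl}

\title[A short construction of unstable manifolds]{A Short Construction of Unstable Manifolds of Stratified Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin, Wang, and Zeng constructed local unstable manifolds for steady states of the incompressible stratified Euler equations, assuming a linear exponential dichotomy whose gap is large compared with the Lyapunov exponent $\mu_0$ of the steady flow. We give a short proof of their theorem. In terms of the displacement of fluid particles from the steady trajectories, the equations form an autonomous semilinear system, and the manifold is obtained from the inverse function theorem. The proof also weakens the hypothesis: in $H^k$ the gap may be arbitrarily small, provided that the unstable rate exceeds $(k+1)\mu_0$.
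\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An incompressible ideal fluid with density $\rho$, velocity $v$, and pressure $p$ obeys the stratified Euler equations
\begin{equation}\label{E:Euler}
\begin{cases}
\rho_t+v\cdot\nabla\rho=0,\qquad \nabla\cdot v=0 &\text{in }\Omega,\\
\rho(v_t+v\cdot\nabla v)+\nabla p+\rho g\vec{\mathbf e}_d=0&\text{in }\Omega,\\
v\cdot\N=0&\text{on }\p\Omega.
\end{cases}
\end{equation}
The domain $\Omega$ is either $\hO=\T^{d_1}\times\R^{d_2}$ or $\T^{d_1}\times\Omega_2$, where $d=d_1+d_2\ge2$ and $\Omega_2\subset\R^{d_2}$ is smooth and bounded. Its outward unit normal is $\N$. The gravitational constant satisfies $g\ge0$, with $g=0$ if $d_2=0$.

Lin, Wang, and Zeng \cite{LWZ} recently proved that an equilibrium of \eqref{E:Euler} has a local unstable manifold if its linearization has an exponential dichotomy with a sufficiently large gap. The purpose of this paper is to give a short and self-contained proof of that theorem.

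Invariant manifolds are classical for semilinear equations \cite{CL}, but the term $v\cdot\nabla v$ loses a derivative which the linearized Euler flow does not restore. Nonlinear instability was derived from linear instability despite this loss in \cite{FSV,Gr,HG}, among other works. The first unstable manifolds of the Euler equations are due to Lin and Zeng \cite{LZ}, who treated constant density, and \cite{LWZ} extends their method. For capillary water waves and other quasilinear equations, there are recent constructions based on state-dependent energy estimates \cite{SZ} and on paradifferential calculus \cite{SY}.

\medskip\noindent$\bullet$ {\bf Equilibrium.}
Fix integers $k>d/2+1$ and $r\ge3$, and a steady solution $(\rho_0,v_0,p_0)$ with
\begin{equation}\label{E:steady}
\inf\rho_0>0,\qquad \rho_0,\,Dv_0,\,\nabla p_0\in L^\infty,\qquad \nabla\rho_0,\,D^2p_0\in H^{k+r-1},\qquad D^2v_0\in H^{k+r-2}.
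\end{equation}
The field $v_0$ may grow linearly at infinity. Its flow $u_0(t)$ consists of volume preserving diffeomorphisms of $\bar\Omega$. We fix $\mu>\mu_0\triangleq\limsup_{|t|\to\infty}|t|^{-1}\log\|Du_0(t)\|_{L^\infty}\ge0$, so that
\begin{equation}\label{E:mu}
\|Du_0(t)\|_{L^\infty}\le C_*e^{\mu|t|},\qquad t\in\R .
\end{equation}
Let $H^m_\Eu$ be the space of divergence free $H^m$ vector fields tangent to $\p\Omega$. Put $X^m=H^m(\Omega,\R)\times H^m_\Eu$ and $X=X^k$, and write $\|\cdot\|_m$ for the $H^m$ norm. Perturbations are denoted by
\[
U=(\sigma,w)=(\rho-\rho_0,\,v-v_0),\qquad q=p-p_0 .
\]
As in \cite{LWZ}, a \emph{solution} on an interval $I$ is required to satisfy $U\in C^0(I,X)$ and $\nabla q(t)\in H^k$.

\medskip\noindent$\bullet$ {\bf Linearization and exponential dichotomy.}
The square integrable gradients form a closed subspace $\cG$ of $L^2$, with orthogonal complement $H^0_\Eu$. If $\rho$ has positive upper and lower bounds and $f\in L^2$, the Lax--Milgram theorem gives a unique $\nabla q\in\cG$ such that
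\begin{equation}\label{E:P}
\sP(\rho)f\triangleq f+\rho^{-1}\nabla q\in H^0_\Eu .
\end{equation}
The bracket $[v_0,w]=v_0\cdot\nabla w-w\cdot\nabla v_0$ is divergence free and tangent to $\p\Omega$ whenever $w$ is. Eliminating the pressure from the linearization of \eqref{E:Euler} therefore gives
\begin{equation}\label{E:L}
\begin{gathered}
U_t=LU\triangleq-\big(v_0\cdot\nabla\sigma,\,[v_0,w]\big)+BU,\\
BU\triangleq-\Big(w\cdot\nabla\rho_0,\ \sP(\rho_0)\big(2w\cdot\nabla v_0-\rho_0^{-2}\sigma\nabla p_0\big)\Big).
\end{gathered}
\end{equation}
We shall see that $B$ is bounded on $X$, so $L$ generates a $C^0$ group. The linear hypothesis is the following.
\begin{itemize}
\item[(ED)] $X=X_u\oplus X_{cs}$, where $X_u\ne\{0\}$ and $X_{cs}$ are closed and invariant under $e^{tL}$, and for some $M>0$ and $\lambda_u>\lambda_{cs}\ge0$,
\[
\|e^{tL}\|_{\cL(X_u)}\le Me^{\lambda_ut}\quad(t\le0),\qquad \|e^{tL}\|_{\cL(X_{cs})}\le Me^{\lambda_{cs}t}\quad(t\ge0).
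\]
\end{itemize}
The associated projections are denoted by $\bP_u$ and $\bP_{cs}$.

\medskip\noindent$\bullet$ {\bf Main result.}

\begin{theorem}\label{T:main}
Assume \eqref{E:steady}, \eqref{E:mu}, and {\rm(ED)}. Suppose that $X_u$ is closed in $X^{k-r_1}$ for some $1\le r_1\le k$, and that
\begin{equation}\label{E:rate}
\lambda_*\triangleq\max\{\lambda_{cs},\,(k+1)\mu\}<\lambda_u .
\end{equation}
Fix $\lambda\in(\lambda_*,\lambda_u)$. Then $(\rho_0,v_0)+X$ contains a topological submanifold with boundary $W^u$, homeomorphic to a closed ball of $X_u$, with the following properties.
\begin{enumerate}
\item For $1\le r_0\le\min\{r-2,k\}$, it is a $C^{r_0}$ submanifold of $(\rho_0,v_0)+X^{k-r_0}$. The equilibrium is an interior point, and the tangent space there is $X_u$.
\item Each point of $W^u$ is the value at $t=0$ of exactly one solution of \eqref{E:Euler} on $(-\infty,0]$. For this solution:
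\begin{enumerate}
\item if $t_0=\inf\{t\le0:(\rho,v)([t,0])\subset W^u\}$ is finite, then $(\rho,v)(t_0)\in\p W^u$;
\item $\|U(t)\|_k\le 3C_Le^{\lambda t}\|U(0)\|_{k-r_1}$ for all $t\le0$, where
\[
C_L\triangleq\sup\big\{e^{-\lambda t}\|e^{tL}a\|_k:\ t\le0,\ a\in X_u,\ \|a\|_{k-r_1}=1\big\}<\infty .
\]
\end{enumerate}
\item If a solution on $(-\infty,0]$ satisfies $\sup_{t\le0}e^{-\lambda't}\|U(t)\|_k<\infty$ for some $\lambda'>\lambda_*$, then $(\rho,v)(t)\in W^u$ for all sufficiently negative $t$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{LWZ} assumes $r\ge4$ and, in place of \eqref{E:rate}, that the interval $\mathcal I=[\lambda_{cs}+2K_0\mu,\lambda_u-K_0\mu]$ is nonempty, for an unspecified integer $K_0$ depending on $k+r$. It asserts (1) for $r_0\le\min\{r-2,r_1\}$, (2) for $\lambda=\lambda_u-K_0\mu$, and (3) for $\lambda'\in\mathcal I$. It follows from Theorem \ref{T:main} with any $K_0\ge k+1$, since then $\mathcal I\subset(\lambda_*,\lambda_u)$. The constant in (2b) is not explicit in \cite{LWZ}. Letting the initial value tend to the equilibrium shows that any admissible constant is at least $C_L$, so ours is within a factor $3$ of the best one.
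\end{remark}

\begin{remark}
Reversing time gives the corresponding theorem on stable manifolds. Also, the closedness assumption for one $r_1$ implies it for $r_1=k$; see \eqref{E:norms}. Hence (2b) yields $L^2$ growth from arbitrarily small $H^k$ perturbations.
\end{remark}

Let us describe the proof and compare it with the earlier one. Both \cite{LZ} and \cite{LWZ} work in a chart of the group of volume preserving maps that moves with $u_0(t)$. In \cite{LWZ} the Lagrangian map of a nearby solution is factored as $u_0(t)\circ\psi(t)$, and $\psi$ solves a non-autonomous ODE whose coefficients may grow like $e^{K\mu|t|}$. Much of the work consists in following this growth through the elliptic estimates for the pressure, through a time-dependent dichotomy, and through the Lyapunov--Perron argument.

We factor the Lagrangian map in the opposite order, as $\phi(t)\circ u_0(t)$. Then $\phi$ solves the autonomous equation
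\begin{equation}\label{E:phi}
(\p_t+v_0\cdot\nabla)\phi=v\circ\phi,
\end{equation}
and consequently
\begin{equation}\label{E:chain}
(\p_t+v_0\cdot\nabla)(U\circ\phi)=\big((\p_t+v\cdot\nabla)U\big)\circ\phi .
\end{equation}
Thus composition with $\phi$ turns the material derivative into a fixed linear operator. In Section \ref{S:disp} we show that $(\phi-\id,U\circ\phi)$ solves an autonomous semilinear system. This requires the pressure only for $\phi$ near the identity. The linear part of the system is triangular, with $L$ and the transport by $v_0$ on the diagonal. In Section \ref{S:manifold} we can therefore use (ED) as it stands, and $\mu$ enters through a single linear estimate. Incompressibility is recovered from the decay as $t\to-\infty$, so the manifold structure of the volume preserving group is not needed.

Several ingredients have a history. The displacement $\phi-\id$ is the variable used by Frieman and Rotenberg \cite{FR} in linear stability theory; see \cite{Hi} for weakly nonlinear expansions. The smoothness of the pressure in Lagrangian variables was discovered by Ebin and Marsden \cite{EM} and extended to variable density in \cite{Ma}. The use of a boundary distance function and of the div--curl estimate for this purpose follows \cite{BB,LZ}. Dropping the constraint $\nabla\cdot v=0$ and recovering it afterwards is a known device in the local theory, see for example \cite{In}. Applying the inverse function theorem on a space of orbits goes back to Irwin \cite{Ir}; see also \cite{We}. The contraction in a weak norm on a ball of a strong norm, used in Lemma \ref{L:all}, is as in \cite{Ka}. No result of \cite{LZ} or \cite{LWZ} is used.

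\medskip\noindent{\bf Notations.}
We write $\sD$ for Fr\'echet derivatives and $D$ or $\nabla$ for spatial ones, and $\curl\gamma=D\gamma-(D\gamma)^T$. The space $\Ht$ consists of the $H^k$ vector fields tangent to $\p\Omega$, with no condition on the divergence. When $\Omega\ne\hO$, functions are extended to $\hO$ by a fixed bounded linear extension operator. When $\Omega=\hO$, all statements about $\p\Omega$ are to be omitted.

\section{Analysis of the stratified Euler equations in displacement coordinates}\label{S:disp}

We use four standard facts about Sobolev spaces. See \cite{BB,IKT} for the first three and \cite{BB}, \cite[Chapter 5]{Ta} for the last, which on $\hO$ is immediate from the Fourier transform.
\begin{itemize}
\item[(F1)] $H^k\subset C^1_b$. Multiplication is bounded from $H^{k-1-i}\times H^{k-1-j}$ to $H^{k-1-i-j}$ if $i,j\ge0$ and $i+j\le k-1$. The Banach algebra $Z^k=\{h\in L^\infty:\nabla h\in H^{k-1}\}$ acts by multiplication on $H^m$ for $0\le m\le k$.
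\item[(F2)] If $\|\eta\|_k$ is small, then $\phi=\id+\eta$ is a $C^1$ diffeomorphism of $\hO$. For $0\le m\le k$, the maps $(\eta,h)\mapsto h\circ\phi^{\pm1}$ are continuous from $H^k\times H^m$ to $H^m$, and $\|h\circ\phi^{\pm1}\|_m\le2\|h\|_m$. The same holds on $\Omega$ if $\phi(\Omega)=\Omega$.
\item[(F3)] If $h\in H^{k+n}(\hO)$, then $\eta\mapsto h\circ(\id+\eta)$ is a $C^n$ map from a neighborhood of $0$ in $H^k$ to $H^k$. On a bounded domain, $y\mapsto\chi(\cdot,y(\cdot))$ is smooth on $H^k$ if the function $\chi$ is smooth.
\item[(F4)] Let $m\ge1$. If a vector field $\gamma\in L^2$ has $\nabla\cdot\gamma,\ \curl\gamma\in H^{m-1}$ and $\gamma\cdot\N\in H^{m-1/2}(\p\Omega)$, then $\gamma\in H^m$, and $\|\gamma\|_m$ is at most a constant times the sum of these four norms.
\end{itemize}
By (F3), \eqref{E:steady}, and the formula $h\circ\phi=h+\int_0^1\eta\cdot\nabla h(\cdot+s\eta)\,ds$, the following are $C^{r-2}$ functions of $\eta\in H^k$ near $0$:
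\begin{equation}\label{E:coeff}
\rho_0\circ\phi,\ \ Dv_0\circ\phi,\ \ \nabla p_0\circ\phi\ \in Z^k;\qquad\quad \nabla\rho_0\circ\phi,\ \ v_0\circ\phi-v_0\ \in H^k .
\end{equation}

\subsection{Displacement coordinates}

Our unknowns are
\[
y=(\eta,R,V)=(\phi-\id,\ \sigma\circ\phi,\ w\circ\phi).
\]
A pointwise change of variables makes their boundary conditions linear. Choose $\delta\in C_c^\infty(\hO)$ equal to the signed distance to $\p\Omega$ near $\p\Omega$, negative inside, and extend the normal by $\N=\nabla\delta$. For $x\in\bar\Omega$ and $y\in\R^{2d+1}$, define $z=\chi(x,y)=(\xi,R,Y)$ by
\[
\xi=\chi_1(x,\eta)=\eta+\big(\delta(x+\eta)-\delta(x)-\N(x)\cdot\eta\big)\N(x),\qquad Y=\p_\eta\chi_1(x,\eta)V .
\]
If $\Omega=\hO$, we take $\delta=0$, so that $z=y$. Since $\chi(x,y)=y+O(|y|^2)$, the map $\chi(x,\cdot)$ is smoothly invertible near $0$. By (F3), $y\mapsto z$ is a smooth local diffeomorphism of $H^k$ tangent to the identity at $0$. Moreover,
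\begin{equation}\label{E:bdry}
\N(x)\cdot\xi=\delta(x+\eta),\qquad \N(x)\cdot Y=\N(x+\eta)\cdot V\qquad\text{for all }(x,y)\in\p\Omega\times\R^{2d+1}.
\end{equation}

Thus a small $\xi\in H^k$ is tangent exactly when $\phi$ maps $\p\Omega$ into itself. In that case $\phi$ is a diffeomorphism of $\bar\Omega$, being the restriction of a diffeomorphism of $\hO$ that is $C^1$ close to the identity. Then $Y$ is tangent exactly when $w=V\circ\phi^{-1}$ is. We therefore work near the origin of the Hilbert space
\[
E=\Ht\times H^k(\Omega,\R)\times\Ht ,
\]
and return to the Eulerian variables by
\[
U=\Lambda(z)\triangleq(R,V)\circ\phi^{-1}\in H^k\times\Ht .
\]

\begin{lemma}\label{L:Lambda}
For $0\le j\le k$, the map $\Lambda$ is $C^j$ from a neighborhood of $0$ in $E$ to $H^{k-j}$. For $j\ge1$, $\sD\Lambda(0)z=(R,Y)$.
\end{lemma}

\begin{proof}
It suffices to treat $(\eta,h)\mapsto Th\triangleq h\circ\phi^{-1}$ for $\eta,h\in H^k(\hO)$. The case $j=0$ is (F2). For smooth compactly supported data, the derivative in the direction $(\dot\eta,\dot h)$ is
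\begin{equation}\label{E:DT}
T\dot h-(T\dot\eta)\cdot\nabla Th .
\end{equation}
Integration along segments shows that $\eta\mapsto T$ is Lipschitz into $\cL(H^k,H^{k-1})$. So each of the factors $T\dot h$, $T\dot\eta$, $\nabla Th$ is a continuous function of $(\eta,h)$ with values in $H^{k-1}$, uniformly for directions in the unit ball of $H^k$.

By \eqref{E:DT}, differentiating such a factor produces products of factors of the same kinds, with one additional spatial derivative. Hence the $j$-th derivative is a sum of products of such factors carrying $j-1$ spatial derivatives in total. By (F1), this expression defines a $j$-linear map into $H^{k-j}$ that depends continuously, in operator norm, on $(\eta,h)\in H^k$. For smooth data, the increment of each of these maps along a segment is the integral of the next one. These identities extend by density, so the maps are the Fr\'echet derivatives. The formula for $\sD\Lambda(0)$ follows from \eqref{E:DT}.
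\end{proof}

\subsection{The pressure}

We extend \eqref{E:Euler} to small $U=(\sigma,w)\in H^k\times\Ht$. With $\rho=\rho_0+\sigma$ and $v=v_0+w$, let
\[
f=f_1+f_2,\qquad f_1=2w\cdot\nabla v_0-\frac{\sigma}{\rho\rho_0}\nabla p_0,\qquad f_2=w\cdot\nabla w-(\nabla\cdot w)w,
\]
and define $\nabla q$ by \eqref{E:P}. The extended system is
\begin{equation}\label{E:ext}
(\p_t+v\cdot\nabla)U=F=(F_1,F_2)\triangleq\big(-w\cdot\nabla\rho_0,\ \ w\cdot\nabla v_0-f_1-\rho^{-1}\nabla q\big).
\end{equation}
These are the density and momentum equations of \eqref{E:Euler} with $p=p_0+q$, after subtraction of the steady equations. Since
\begin{equation}\label{E:F2}
F_2=w\cdot\nabla v-(\nabla\cdot w)w-\sP(\rho)f,
\end{equation}
the momentum equation can also be written as
\begin{equation}\label{E:w}
w_t+[v_0,w]+(\nabla\cdot w)w=-(f+\rho^{-1}\nabla q).
\end{equation}
A solution of \eqref{E:Euler} satisfies \eqref{E:w} with its own pressure, and then the left side is divergence free and tangent. So its pressure is the one given by \eqref{E:P}. Once we know that $\nabla q\in H^k$, it follows that the small solutions of \eqref{E:Euler} are exactly the small solutions of \eqref{E:ext} with $\nabla\cdot w=0$.

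We shall use the following identity, obtained by differentiating $\N\cdot\beta=0$ along $\p\Omega$. If $\alpha$ and $\beta$ are tangent $C^1$ vector fields, then
\begin{equation}\label{E:II}
\N\cdot(\alpha\cdot\nabla\beta)+D^2\delta(\alpha,\beta)=0\quad\text{on }\p\Omega .
\end{equation}

\begin{lemma}\label{L:pressure}
With $U=\Lambda(z)$, the maps $z\mapsto(\nabla q)\circ\phi$ and $z\mapsto F\circ\phi$ are $C^{r-2}$ from a neighborhood of $0$ in $E$ to $H^k$.
\end{lemma}

\begin{proof}
For a function $h$ on $\Omega$ depending on $z$, write $h\in\sH^m$ if $z\mapsto h\circ\phi$ is $C^{r-2}$ into $H^m$ near $z=0$. We have $(\nabla h)\circ\phi=Q\nabla(h\circ\phi)$, where $Q=((D\phi)^{-1})^T\in I+H^{k-1}$ is smooth in $z$. Hence $\nabla$ maps $\sH^m$ to $\sH^{m-1}$ for $1\le m\le k$. By \eqref{E:coeff} and (F1), each $\sH^m$ is preserved under multiplication by $\rho^{\pm1}$, $\rho_0^{-1}$, $Dv_0$, $\nabla p_0$, and the derivatives of $\delta$.

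Since $\sigma,w,\nabla\rho_0\in\sH^k$, we obtain $f_1\in\sH^k$ and $f_2,\nabla\rho\in\sH^{k-1}$. A direct computation and \eqref{E:II} give
\[
\nabla\cdot f_2=\operatorname{tr}\big((Dw)^2\big)-(\nabla\cdot w)^2,\qquad f_2\cdot\N=-D^2\delta(w,w)\ \text{ on }\p\Omega .
\]
So $\nabla\cdot f\in\sH^{k-1}$, and $f\cdot\N$ is the trace of an element of $\sH^k$. It suffices to prove $\nabla q\in\sH^m$ for $0\le m\le k$, which we do by induction.

With $J=\det D\phi$, the change of variables $\phi$ turns \eqref{E:P} into
\[
\int_\Omega\frac{J}{\rho\circ\phi}\,Q\nabla(q\circ\phi)\cdot Q\gamma\,dx=-\int_\Omega J\,(f\circ\phi)\cdot Q\gamma\,dx\qquad\text{for all }\gamma\in\cG .
\]
The coercive bilinear form on the left and the functional on the right are $C^{r-2}$ in $z$. Since inversion of operators is smooth, $\nabla q\in\sH^0$.

Let $1\le m\le k$ and suppose $\nabla q\in\sH^{m-1}$. Define
\[
\cT_z:H^m\to L^2\times H^{m-1}\times H^{m-1}\times H^{m-1/2}(\p\Omega),\qquad
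\cT_z(\gamma\circ\phi)=\big(\gamma,\ \nabla\cdot\gamma,\ \curl\gamma,\ \gamma\cdot\N|_{\p\Omega}\big)\circ\phi .
\]
The coefficients of $\cT_z$ are the entries of $Q$ and $\N\circ\phi$, so $\cT_z$ is smooth in $z$ in operator norm. By (F4), $\cT_0$ is bounded below. As an operator between Hilbert spaces it has a bounded left inverse $\cT_0^+$, and $\cT_0^+\cT_z$ is invertible for small $z$. Now \eqref{E:P} gives
\[
\nabla\cdot\nabla q=\rho^{-1}\nabla\rho\cdot\nabla q-\rho\nabla\cdot f\in\sH^{m-1},\qquad\curl\nabla q=0,\qquad\nabla q\cdot\N=-\rho f\cdot\N\ \text{ on }\p\Omega .
\]
Therefore $\nabla q\in H^m$ by (F4), and $b(z)\triangleq\cT_z((\nabla q)\circ\phi)$ is $C^{r-2}$ in $z$. It follows that $(\nabla q)\circ\phi=(\cT_0^+\cT_z)^{-1}\cT_0^+b(z)$ is $C^{r-2}$ into $H^m$.
\end{proof}

\subsection{Rewriting the Euler equations as a semilinear system}

By \eqref{E:chain}, equations \eqref{E:phi} and \eqref{E:ext} together are equivalent to
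\[
(\p_t+v_0\cdot\nabla)y=\cF\triangleq\big(v_0\circ\phi-v_0+V,\ F\circ\phi\big).
\]
Let $\cA$ act as $v_0\cdot\nabla$ on scalars and as $[v_0,\cdot\,]$ on vector fields, so that $\cA z=([v_0,\xi],v_0\cdot\nabla R,[v_0,Y])$. In terms of $z=\chi(x,y)$ the system becomes
\begin{equation}\label{E:z}
z_t+\cA z=\cN(z)\triangleq(\p_x\chi)v_0+(\p_y\chi)\cF-(\xi\cdot\nabla v_0,\ 0,\ Y\cdot\nabla v_0).
\end{equation}
Its first component alone is equivalent to \eqref{E:phi}. A small solution in $C^0(I,H^k)$ of any of these equations is $C^1$ in $(t,x)$, which justifies the use of the chain rule.

\begin{proposition}\label{P:N}
The map $\cN=(\cN_1,\cN_2,\cN_3)$ is $C^{r-2}$ from a neighborhood of $0$ in $E$ to $E$, and
\[
\cN(0)=0,\qquad \sD\cN(0)z=\big(Y,\,B(R,Y)\big).
\]
In particular, the formula in \eqref{E:L} defines a bounded operator $B:H^k\times\Ht\to X$. The first component has the form $\cN_1(z)(x)=Y(x)+\nu(x,\xi(x))$, where $\nu(x,0)=0$ and $|\p_\xi\nu(x,\xi)|\le C|\xi|$.
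\end{proposition}

\begin{proof}
Smoothness with values in $H^k$ follows from \eqref{E:coeff} and Lemma \ref{L:pressure}; recall that $\p_x\chi=0$ if $\Omega$ is unbounded.

To see that $\cN(z)\in E$, fix $x\in\p\Omega$ and differentiate the identities \eqref{E:bdry} at $(x,y(x))$ in the direction $(v_0(x),\cF(x))$, which is tangent to $\p\Omega\times\R^{2d+1}$. This gives
\begin{align*}
\N\cdot(\cN_1+\xi\cdot\nabla v_0)+D^2\delta(v_0,\xi)&=(\N\cdot v)\circ\phi,\\
\N\cdot(\cN_3+Y\cdot\nabla v_0)+D^2\delta(v_0,Y)&=\big(\N\cdot F_2+D^2\delta(v,w)\big)\circ\phi .
\end{align*}
By \eqref{E:II}, the left sides equal $\N\cdot\cN_1$ and $\N\cdot\cN_3$. The first right side vanishes because $v$ is tangent. The second vanishes by \eqref{E:II}, since \eqref{E:F2} gives $\N\cdot F_2=\N\cdot(w\cdot\nabla v)$ on $\p\Omega$.

The function $F\circ\phi$ is zero when $(R,V)=0$, so its derivative at $z=0$ may be computed with $\phi=\id$, and in $L^2$. By \eqref{E:F2} it is $(0,V\cdot\nabla v_0)+B(R,V)$. The linear part of $v_0\circ\phi-v_0$ is $\eta\cdot\nabla v_0$. Since $\p_x\chi=O(|y|^2)$ and $\p_y\chi=I+O(|y|)$, the formula for $\sD\cN(0)$ follows. Finally,
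\[
\nu(x,\xi)=(\p_x\chi_1)v_0(x)+(\p_\eta\chi_1)\big(v_0(x+\eta)-v_0(x)\big)-Dv_0(x)\xi .
\]
Both $\nu$ and $\p_\xi\nu$ vanish at $\xi=0$, and $\p_\xi^2\nu$ is bounded because $D^2v_0$ is.
\end{proof}

\section{Construction of the unstable manifold: proof of Theorem \ref{T:main}}\label{S:manifold}

We now assume the hypotheses of Theorem \ref{T:main}. For a closed subspace $\mathcal B$ of a Sobolev space, let $S_\lambda(\mathcal B)$ be the Banach space of continuous $h:(-\infty,0]\to\mathcal B$ for which $\sup_{t\le0}e^{-\lambda t}\|h(t)\|_{\mathcal B}$ is finite. We write
\[
|h|_\lambda=\sup_{t\le0}e^{-\lambda t}\|h(t)\|_k .
\]

\subsection{Linear analysis in displacement coordinates}

The equation $z_t+\cA z=0$ is solved by the push-forward $G(t)$ under the steady flow. It is given by $h\circ u_0(-t)$ on scalars and by $(Du_0(t)\xi)\circ u_0(-t)$ on vector fields. It preserves tangency to $\p\Omega$ and the vanishing of the divergence. The next lemma is the only place where \eqref{E:mu} is used.

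\begin{lemma}\label{L:G}
For $0\le m\le k$, $G(t)$ is a $C^0$ group on $H^m$, and $\|G(t)\|_{\cL(H^m)}\le Ce^{(m+1)\mu|t|}$.
\end{lemma}

\begin{proof}
By density and symmetry, it suffices to prove the bound for $\xi(t)=G(t)\xi_0$ with $\xi_0\in C^\infty_c(\bar\Omega)$ and $t\ge0$. Differentiating $\xi_t+[v_0,\xi]=0$ shows that the tensor $\Xi=D^m\xi$ satisfies
\[
(\p_t+v_0\cdot\nabla-Dv_0)\,\Xi(e_1,\dots,e_m)+\sum_{i=1}^m\Xi(e_1,\dots,Dv_0\,e_i,\dots,e_m)=\mathcal R(e_1,\dots,e_m)
\]
for constant vectors $e_i$. Here $\mathcal R$ is a sum of products of $D^{m-1-j}(D^2v_0)$ and $D^j\xi$ with $0\le j\le m-1$. Thus $\mathcal R=0$ if $m=0$, and otherwise $\|\mathcal R\|_0\le C\|\xi\|_{m-1}$ by (F1).

The homogeneous equation is solved by the push-forward of tensors. This involves one factor $Du_0(t)$, $m$ factors $Du_0(-t)$, and a volume preserving change of variables, so its norm on $L^2$ is at most $C_*^{m+1}e^{(m+1)\mu t}$. This proves the case $m=0$. Duhamel's formula and induction on $m$ then give
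\[
\|D^m\xi(t)\|_0\le C\Big(e^{(m+1)\mu t}+\int_0^te^{(m+1)\mu(t-s)}e^{m\mu s}\,ds\Big)\|\xi_0\|_m\le Ce^{(m+1)\mu t}\|\xi_0\|_m .
\]
For scalars the argument is the same, without the factor $Du_0(t)$.
\end{proof}

Since $\lambda>(k+1)\mu$, the operator
\[
\cK h(t)=\int_{-\infty}^tG(t-s)h(s)\,ds
\]
is bounded on $S_\lambda(\mathcal B)$ for $\mathcal B=L^2,\Ht,X$, and $E$. For $z,h\in S_\lambda(H^k)$, the equation $z_t+\cA z=h$ is equivalent to $z=\cK h$. Indeed, in Duhamel's formula on $[s,t]$, the term $G(t-s)z(s)$ tends to zero as $s\to-\infty$.

Define $\pi:E\to X_u$ by $\pi z=\bP_u(R,\sP(1)Y)$. The Leray projection $\sP(1)$ is bounded on $H^k$ by (F4), so $\pi$ is bounded. Near the origin of $S_\lambda(E)$, set
\[
\Phi(z)=\big(z-\cK\cN(z),\ \pi z(0)\big)\in S_\lambda(E)\times X_u .
\]
Then $\Phi(z)=(0,a)$ if and only if $z$ solves \eqref{E:z} and $\pi z(0)=a$.

\begin{proposition}\label{P:Phi}
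For every $\lambda\in(\lambda_*,\lambda_u)$, the map $\Phi$ is a $C^{r-2}$ diffeomorphism between neighborhoods of the origins in $S_\lambda(E)$ and $S_\lambda(E)\times X_u$. The $(R,Y)$ components of $\sD\Phi(0)^{-1}(0,a)$ are $e^{tL}a$.
\end{proposition}

\begin{proof}
The range of any $z\in S_\lambda(E)$ has compact closure. Hence, for $j\le r-2$, $\sD^j\cN(\tilde z(t))$ converges to $\sD^j\cN(z(t))$ uniformly in $t$ as $|\tilde z-z|_\lambda\to0$. Since $\cN(0)=0$ and $e^{j\lambda t}\le e^{\lambda t}$ for $j\ge1$, Taylor's formula shows that $z\mapsto\cN(z)$ is $C^{r-2}$ near $0$ in $S_\lambda(E)$. So $\Phi$ is $C^{r-2}$, and by the inverse function theorem it remains to invert $\sD\Phi(0)$.

Write $z=(\xi,W)$ with $W=(R,Y)$, and split $h=(h_1,h_2)\in S_\lambda(E)$ in the same way. With $\widetilde W=W-h_2$, the equation $z-\cK\sD\cN(0)z=h$ reads
\[
\xi=h_1+\cK Y,\qquad \widetilde W=\cK\big(B\widetilde W+Bh_2\big).
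\]
Since $B$ takes values in $X$, so does any solution $\widetilde W$. As $L=-\cA+B$, the second equation says that $\widetilde W\in S_\lambda(X)$ is a mild solution of $\widetilde W_t=L\widetilde W+Bh_2$. The condition $\pi z(0)=a$ becomes $\bP_u\widetilde W(0)=a-\pi h(0)$. By (ED) and $\lambda_{cs}<\lambda<\lambda_u$, there is exactly one such solution, namely
\[
\widetilde W(t)=e^{tL}\big(a-\pi h(0)\big)+\int_0^te^{(t-s)L}\bP_uBh_2(s)\,ds+\int_{-\infty}^te^{(t-s)L}\bP_{cs}Bh_2(s)\,ds .
\]
The first equation then determines $\xi$, and $|z|_\lambda\le C(|h|_\lambda+\|a\|_k)$.
\end{proof}

\subsection{Exponentially decaying solutions}

For small $a\in X_u$, let
\[
z_a=\Phi^{-1}(0,a)\in S_\lambda(E),\qquad U_a(t)=\Lambda(z_a(t)).
\]
The map $a\mapsto z_a$ is $C^{r-2}$, and $|z_a|_\lambda\le C\|a\|_k$. By Proposition \ref{P:Phi}, the corresponding $(R,V)$ equals $e^{tL}a+o(\|a\|_k)$ in the norm $|\cdot|_\lambda$. So (F2) gives, uniformly in $t\le0$,
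\begin{equation}\label{E:decay}
\|U_a(t)\|_k\le2\|e^{tL}a\|_k+o(\|a\|_k)\,e^{\lambda t}\qquad\text{as }a\to0 .
\end{equation}
The next two lemmas identify the $U_a$ with the small decaying solutions of the Euler equations.

\begin{lemma}\label{L:div}
Each $U_a$ is a solution of \eqref{E:Euler} on $(-\infty,0]$.
\end{lemma}

\begin{proof}
Equations \eqref{E:phi} and \eqref{E:ext} hold, and $\nabla q\in H^k$ by Lemma \ref{L:pressure}. It remains to show that $\theta=\nabla\cdot w$ vanishes. Taking the divergence of \eqref{E:w} gives
\[
\theta_t+\nabla\cdot(\theta v)=0 .
\]
By \eqref{E:phi}, the diffeomorphisms $u(t)=\phi(t)\circ u_0(t)$ satisfy $u_t=v\circ u$. Testing the equation against $\psi\circ u(t)^{-1}$, with $\psi\in C_c^1(\Omega)$, shows that $(\theta\circ u)\det Du$ is independent of $t$. But $\det Du=(\det D\phi)\circ u_0$ is bounded, and $\|\theta(t)\|_{L^\infty}\to0$ as $t\to-\infty$. Hence $\theta=0$.
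\end{proof}

\begin{lemma}\label{L:all}
Let $\lambda'\in(\lambda_*,\lambda]$. If $U$ is a solution of \eqref{E:Euler} on $(-\infty,0]$ and $\ep=|U|_{\lambda'}$ is sufficiently small, then $U=U_a$ for some $a\in X_u$ with $\|a\|_k\le C\ep$.
\end{lemma}

\begin{proof}
We first construct the displacement. A small $\xi\in\Ht$ determines $\eta$ and $\phi$. Then $z=\chi(\cdot,(\eta,U(t)\circ\phi))$ belongs to $E$, has first component $\xi$, and satisfies $\Lambda(z)=U(t)$. Put
\[
\cM(t,\xi)=\cN_1(z)=\p_\eta\chi_1(\cdot,\eta)\,\big(w(t)\circ\phi\big)+\nu(\cdot,\xi)\in\Ht .
\]
By (F2), Proposition \ref{P:N}, and $\|w(t)\|_{C^1}\le C\ep$,
\begin{equation}\label{E:M}
\begin{aligned}
\|\cM(t,\xi)\|_k&\le C\ep e^{\lambda't}+o(\|\xi\|_k),\\
\|\cM(t,\xi)-\cM(t,\tilde\xi)\|_0&\le C\big(\ep+\|\xi\|_k+\|\tilde\xi\|_k\big)\|\xi-\tilde\xi\|_0 .
\end{aligned}
\end{equation}
By weak compactness, the set
\[
\big\{\xi\in S_{\lambda'}(L^2):\ \xi(t)\in\Ht\text{ and }\|\xi(t)\|_k\le C_1\ep e^{\lambda't}\text{ for all }t\le0\big\}
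\]
is closed in $S_{\lambda'}(L^2)$. For $\xi$ in this set, $t\mapsto\cM(t,\xi(t))$ is continuous in $L^2$ and bounded in $H^k$, hence measurable in $H^k$. So $\cK\cM(\cdot,\xi)$ is continuous with values in $\Ht$. If $C_1$ is large and then $\ep$ is small, \eqref{E:M} and Lemma \ref{L:G} show that $\xi\mapsto\cK\cM(\cdot,\xi)$ maps the set into itself and is a contraction in the norm of $S_{\lambda'}(L^2)$.

The fixed point gives $z\in S_{\lambda'}(E)$ with $\Lambda(z)=U$ and $|z|_{\lambda'}\le C\ep$. It satisfies the first component of \eqref{E:z}, which is \eqref{E:phi}. Since $U$ solves \eqref{E:ext}, all of \eqref{E:z} holds. For $a=\pi z(0)$ we thus have $\Phi(z)=(0,a)=\Phi(z_a)$, and $|z_a|_{\lambda'}\le|z_a|_\lambda\le C\ep$. By Proposition \ref{P:Phi} with $\lambda'$ in place of $\lambda$, $\Phi$ is injective near $0$ in $S_{\lambda'}(E)$. Hence $z=z_a$.
\end{proof}

\subsection{The unstable manifold in Eulerian variables}

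\begin{proof}[Proof of Theorem \ref{T:main}]
Since $X_u$ is closed in $X^{k-r_1}$, the open mapping theorem and interpolation give
\begin{equation}\label{E:norms}
\|a\|_k\le C\|a\|_{k-r_1}\le C\|a\|_k^{1-r_1/k}\|a\|_0^{r_1/k},\qquad a\in X_u .
\end{equation}
Thus $C_L<\infty$, and the $H^k$ and $L^2$ norms are equivalent on $X_u$. In particular, the $L^2$ orthogonal projection $\Pi$ onto $X_u$ is defined and is bounded from $L^2$ to $H^k$.

\emph{Definition of $W^u$ and statement (1).} Let $\Theta(a)=U_a(0)$ and $n=\min\{r-2,k\}\ge1$. By Lemmas \ref{L:Lambda} and \ref{L:div} and Proposition \ref{P:Phi}, $\Theta$ is $C^j$ into $X^{k-j}$ for $0\le j\le n$, with $\Theta(0)=0$ and $\sD\Theta(0)a=a$. So $\Pi\Theta$ is a $C^n$ diffeomorphism from a neighborhood $\mathcal O$ of $0$ in $X_u$ onto another such neighborhood. For small $\ep>0$, set
\[
\Psi=\Theta\circ(\Pi\Theta)^{-1},\qquad W^u=(\rho_0,v_0)+\{\Psi(b):\ b\in X_u,\ \|b\|_k\le\ep\}.
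\]
Since $\Pi\Psi(b)=b$, this is a translate of the graph of a $C^j$ map over a closed ball of $X_u$, in the splitting $X^{k-j}=X_u\oplus(X^{k-j}\cap\ker\Pi)$. The case $j=0$ gives the topological assertion. The cases $j\ge1$, together with $\sD\Psi(0)b=b$, give (1).

\emph{Statement (2).} A point of $W^u$ is the initial value of a solution $U_a$ with $\|a\|_k\le C\ep$. To prove uniqueness, call this solution $(\rho',v',p')$, let $(\rho,v,p)$ be another one, and put $(\tilde\rho,\tilde v,\tilde p)=(\rho-\rho',v-v',p-p')$. Then
\[
(\p_t+v\cdot\nabla)\tilde\rho=-\tilde v\cdot\nabla\rho',\qquad
\rho(\p_t+v\cdot\nabla)\tilde v+\nabla\tilde p=-\rho\,\tilde v\cdot\nabla v'+\frac{\tilde\rho}{\rho'}\nabla p' .
\]
The coefficients $\nabla\rho'$, $Dv'$, $\nabla p'$ are bounded, $\nabla\tilde p$ is orthogonal to $\tilde v$, and the flow of $v$ preserves volume and transports $\rho$. Hence $\mathcal E=\int_\Omega(\tilde\rho^2+\rho|\tilde v|^2)\,dx$ satisfies $|d\mathcal E/dt|\le C\mathcal E$, and uniqueness follows.

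For $s\le0$, the translate $U_a(\cdot+s)$ is a solution with $|U_a(\cdot+s)|_\lambda\le C\ep$. If $\ep$ is small, Lemma \ref{L:all} gives $U_a(s)\in\Theta(\mathcal O)$, and so $U_a(s)=\Psi(\Pi U_a(s))$. The solution therefore lies in $W^u$ at time $s$ exactly when $\|\Pi U_a(s)\|_k\le\ep$. By continuity, equality holds at a finite exit time $t_0$. This is (2a).

Since $\sD\Theta(0)a=a$, we have $\|U_a(0)\|_{k-r_1}=(1+o(1))\|a\|_{k-r_1}$ by \eqref{E:norms}. With \eqref{E:decay}, this gives
\[
\|U_a(t)\|_k\le(2+o(1))\,C_Le^{\lambda t}\|U_a(0)\|_{k-r_1},\qquad t\le0 .
\]
So (2b) holds if $\ep$ is small.

\emph{Statement (3).} Decreasing $\lambda'$ if necessary, we may assume $\lambda'\in(\lambda_*,\lambda]$. We have $|U(\cdot+s)|_{\lambda'}\le e^{\lambda's}|U|_{\lambda'}$. For all sufficiently negative $s$, Lemma \ref{L:all} therefore gives $U(s)=\Theta(a_s)$, where $a_s\to0$ as $s\to-\infty$. Eventually $a_s\in\mathcal O$ and $\|\Pi\Theta(a_s)\|_k\le\ep$, and then $(\rho,v)(s)\in W^u$.
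\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} J.~P. Bourguignon and H.~Brezis. Remarks on the Euler equation. \emph{J. Funct. Anal.}, 15:341--363, 1974.

\bibitem{CL} S.-N. Chow and K.~Lu. Invariant manifolds for flows in Banach spaces. \emph{J. Differential Equations}, 74:285--317, 1988.

\bibitem{EM} D.~G. Ebin and J.~Marsden. Groups of diffeomorphisms and the motion of an incompressible fluid. \emph{Ann. of Math.}, 92:102--163, 1970.

\bibitem{FSV} S.~Friedlander, W.~Strauss, and M.~Vishik. Nonlinear instability in an ideal fluid. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 14:187--209, 1997.

\bibitem{FR} E.~Frieman and M.~Rotenberg. On hydromagnetic stability of stationary equilibria. \emph{Rev. Modern Phys.}, 32:898--902, 1960.

\bibitem{Gr} E.~Grenier. On the nonlinear instability of Euler and Prandtl equations. \emph{Comm. Pure Appl. Math.}, 53:1067--1091, 2000.

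\bibitem{Hi} M.~Hirota. Variational formulation of nonlinear hydrodynamic stability. \emph{RIMS K\^oky\^uroku}, 1798, 2012.

\bibitem{HG} H.~J. Hwang and Y.~Guo. On the dynamical Rayleigh--Taylor instability. \emph{Arch. Ration. Mech. Anal.}, 167:235--253, 2003.

\bibitem{In} H.~Inci. On a Lagrangian formulation of the incompressible Euler equation. arXiv:1301.5994, 2013.

\bibitem{IKT} H.~Inci, T.~Kappeler, and P.~Topalov. On the regularity of the composition of diffeomorphisms. \emph{Mem. Amer. Math. Soc.}, 226(1062), 2013.

\bibitem{Ir} M.~C. Irwin. On the stable manifold theorem. \emph{Bull. London Math. Soc.}, 2:196--198, 1970.

\bibitem{Ka} T.~Kato. The Cauchy problem for quasi-linear symmetric hyperbolic systems. \emph{Arch. Ration. Mech. Anal.}, 58:181--205, 1975.

\bibitem{LWZ} Z.~Lin, Y.~Wang, and C.~Zeng. Unstable manifolds of stratified Euler equations. arXiv:2608.05370, 2026.

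\bibitem{LZ} Z.~Lin and C.~Zeng. Unstable manifolds of Euler equations. \emph{Comm. Pure Appl. Math.}, 66:1803--1836, 2013.

\bibitem{Ma} J.~E. Marsden. Well-posedness of the equations of a non-homogeneous perfect fluid. \emph{Comm. Partial Differential Equations}, 1:215--230, 1976.

\bibitem{SY} C.~Shao and H.~Yang. Local invariant structures in the dynamics of capillary water jet. arXiv:2602.23064, 2026.

\bibitem{SZ} J.~Shatah and C.~Zeng. Invariant manifolds for capillary waves and a class of quasilinear PDEs. arXiv:2602.17844, 2026.

\bibitem{Ta} M.~E. Taylor. \emph{Partial Differential Equations I: Basic Theory}. Springer, second edition, 2011.

\bibitem{We} J.~C. Wells. Invariant manifolds of non-linear operators. \emph{Pacific J. Math.}, 62:285--293, 1976.

\end{thebibliography}

\end{document}
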